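# Upper Tails of Subgraph Counts in Random Regular Graphs Down to the Appearance Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** How unlikely is it that a random $d$-regular graph on $n$ vertices has $1+\delta$ times its expected number of copies of a fixed graph $K$? We determine the logarithm of this probability to first order, as the value of a variational problem. The result holds for every $K$ containing a cycle and every $d=o(n)$ that exceeds the appearance threshold of $K$ by a polylogarithmic factor. An explicit degree $d_*$ separates two regimes. Above $d_*$ the answer is given by the mean-field problem over regular graphons. Below $d_*$ that problem can be wrong by a power of $n$, and the answer includes the entropy of the neighborhoods of a few hub vertices. For $K_{2,t}$ we obtain an explicit formula in both regimes and across the transition.

## 1. Introduction

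Let $G_n^d$ be a uniformly random $d$-regular graph on $[n]$, and put $p=d/n$. A fixed graph $K$ starts to appear in $G_n^d$ once $d$ passes a threshold $d_0$. For larger $d$, what does it cost to exceed the expected number of copies by a constant factor? Does the mechanism stay the same as $d$ ranges from $d_0$ to $o(n)$?

### 1.1. History of the problem for $G(n,p)$

Janson, Oleszkiewicz and Ruciński [JOR] found the exponent of the upper tail in $G(n,p)$ up to a factor $\log(1/p)$. Chatterjee and Dembo [ChD] reduced its first-order asymptotics to a mean-field variational problem when $p\ge n^{-c}$. That problem was solved in [BGLZ], and the range of the reduction was enlarged by Cook and Dembo [CD], among others. For regular $K$, essentially the whole range is covered by [HMS, BB].

Irregular graphs are harder. With $\Delta$ the maximum degree of $K$, Basak and Karmakar [BK1] treat $p\gg n^{-1/\Delta}$. Cohen Antonir, Harel, Mousset and Samotij [CHMS] showed that an entropy correction is needed below this density. They reach $p\approx n^{-1/\Delta-\varepsilon_K}$ for connected irregular $K$, and approach the appearance threshold for a special class of graphs.

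### 1.2. History of the problem for $G_n^d$

Bhattacharya and Dembo [BD] treated graphs with a regular 2-core when $d\ge n^{1-c}$. Gunby [Gu, Problem 1.1] posed the problem for all $K$ and all $d\ll n$. For $d\ge n^{1-c(K)}$ he found the exponent up to a logarithmic factor, and asymptotically for most $K$. For example, his result for $K_{2,3}$ requires $d\gg n^{17/19}$, while $d_0=n^{1/6}$.

Basak and Karmakar [BK2] recently handled connected regular $K$ down to the appearance threshold, apart from one critical window. They also treated strictly balanced $K$ in the Poisson regime, where the expected count is polylogarithmic. For general $K$, these works leave open the degrees between $d_0$ and $n^{1-c}$.

### 1.3. New results

Theorem 2.4 covers every $K$ and all degrees $d_0(\log n)^C\le d\ll n$. It shows that Gunby's variational problem gives the answer down to an explicit degree $d_*$, up to a polylogarithmic factor, and it identifies the problem that takes over below $d_*$. Theorem 2.7 evaluates the answer for $K_{2,t}$. Theorem 2.8 shows that below $d_*$ the regularity constraint no longer affects the tail.

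We do not solve the variational problems in closed form for every $K$. Within a polylogarithmic factor of $d_0$, our only first-order result is the comparison with $G(n,p)$ in Theorem 2.8.

### 1.4. Ideas

**Bounding the upper tail.** We condition on the tail event and reveal the edges at a small random set of vertices. An entropy increment argument shows that the edges inside a further random batch of vertices are then nearly independent. Conditioning of this kind is known as pinning or correlation rounding [JKR], and Kozma and Samotij [KS] used it for lower tails.

For upper tails, the difficulty is that the batch may miss the few vertices responsible for the deviation. It gives a reliable estimate of the count only if no edge and vertex together lie in too many copies. Our key combinatorial step, Lemma 5.1, shows that this condition holds once we set aside a negligible set of edges and polylogarithmically many hubs. The cost of the hubs is then computed exactly. The proof combines the moment method of [JOR, HMS] with a stability version of the entropy bound of [FK]. The idea of a hub entropy term comes from [CHMS].

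**Constructions.** We plant a random subgraph and estimate its probability by switchings. Planted edges use up the degrees of their endpoints, so we first prune the optimizer until this effect is negligible.

**Conventions.** The graph $K$ is fixed and contains a cycle. Graphs $H\subseteq K$, including $K$ itself, have no isolated vertices and are identified with their edge sets. We write $v=v(K)$, $r=e(K)$, $\ell=\log n$ and $G=G_n^d$, and we assume that $dn$ is even. Matrices are symmetric, nonnegative and indexed by pairs of distinct vertices. The adjacency matrices of $G$ and of a graph $F$ are $A$ and $A_F$.

The constants $\theta$ and $\eta$ are small, are chosen after $K,\delta,\varepsilon$, and satisfy $\eta\le\theta^4$. Implied constants in $O(\theta)$ and $O(\eta)$ depend only on $K$ and $\delta$.

## 2. Main Theorems

For a matrix $Q$, let
$$N(Q)=\sum_{\varphi:V(K)\hookrightarrow[n]}\ \prod_{ab\in E(K)}Q_{\varphi(a)\varphi(b)}.$$
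Thus $X=N(A)$ counts labeled copies of $K$. Put $\mu_H=n^{v(H)}p^{e(H)}$ and $\mu=\mu_K$. By Lemma 3.1, $\mathbb EX=(1+o(1))\mu$ when $1\ll d\ll n$. We study
$$L(\delta)=-\log\Pr[X\ge(1+\delta)\mu].$$
In the range of [Gu], $X$ differs from the homomorphism count by $o(\mu)$.

**Definition 2.1.** Let $c(H)$ be the fractional vertex cover number of $H$. Taking maxima over nonempty $H\subseteq K$, set
$$\gamma=\max_H\frac{e(H)-v(H)}{c(H)},\qquad m(K)=\max_H\frac{e(H)}{v(H)},\qquad d_*=n^{\gamma/(\gamma+1)},\qquad d_0=n^{1-1/m(K)}.$$
Let $M$ be the largest number such that
$$M^{c(H)}\min(M,d)^{v(H)-2c(H)}\le\mu_H\quad\text{for all nonempty }H\subseteq K.\tag{2.1}$$

Solving (2.1) gives
$$M=d^2p^\gamma=d\,(d/d_*)^{1+\gamma}\quad(d\ge d_*),\qquad M=\min_H\mu_H^{1/(v(H)-c(H))}\quad(d\le d_*).$$
For $d\ge d_0$ we have $d/d_0\le M\le d^2$. If $\gamma=0$, then $d_0=d_*=1$. Otherwise $d_0$ is a positive power of $n$, and $d_*$ is a larger one.

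Let $I_p(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$.

**Definition 2.2** ([Gu]). A graphon $W$ is *$p$-regular* if $\int W(x,y)\,dy=p$ for all $x$. Let $\operatorname{Hom}(K,W)$ be the homomorphism density of $K$ in $W$, and set
$$\Phi(\delta)=\inf\Big\{\frac{n^2}2\iint I_p(W):\ W\text{ is }p\text{-regular},\ \operatorname{Hom}(K,W)\ge(1+\delta)p^r\Big\}.$$

**Definition 2.3.** A *pattern* on a set $S$ of $s$ *hubs* is a graph $T$ on $[n]$ in which every edge meets $S$ and every hub has degree $d$. For $S'\subseteq S$, let $n_{S'}$ count the vertices outside $S$ whose neighborhood in $T$ is exactly $S'$. Put
$$J(T)=s\log\binom nd-\log\frac{(n-s)!}{\prod_{S'}n_{S'}!}.$$
A *template* is a pair $(T,Q)$ such that $Q=A_T$ on pairs meeting $S$, $Q_e\in[p,1]$ on all other pairs, and
$$\sum_{y\notin S}(Q_{xy}-p)\le d/\ell\qquad\text{for every }x\notin S.$$
Its *cost* is $J(T)+\sum_{e\cap S=\emptyset}I_p(Q_e)$. Let $\Psi(\delta)$ be the infimum of the cost over templates with $s\le\ell^{C_2}$ and $N(Q)\ge(1+\delta)\mu$, where $C_2$ is as in the next theorem.

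**Theorem 2.4.** *There are constants $C_1,C_2,C_3$, depending only on $K$, with the following property. Fix $0<\varepsilon<\delta$, suppose that $d_0\ell^{C_3}\le d\ll n$, and let $n$ be large.*

*(a) If $d\ge d_*\ell^{C_1}$, then*
$$(1-\varepsilon)\Phi(\delta-\varepsilon)\le L(\delta)\le(1+\varepsilon)\Phi(\delta+\varepsilon).$$

*(b) If $d<d_*\ell^{C_1}$, then*
$$(1-\varepsilon)\Psi(\delta-\varepsilon)\le L(\delta)\le(1+\varepsilon)\Psi(\delta+\varepsilon).$$

The following rough estimate fixes the scale of the problem.

**Proposition 2.5.** *If $d_0\ll d\ll n$, then $M\lesssim L(\delta)\lesssim M\log(1/p)$.*

*Remark.* The exponent of $d_*$ in (a) cannot be lowered in general. For $\gamma>0$, [Gu, Theorem 2.14] gives $\Phi(\delta)\lesssim d^2p^\gamma\log(1/p)$. Suppose that every $H$ attaining $\gamma$ has $v(H)>2c(H)$, as for $K=K_{2,3}$. When $d_0\ll d\le d_*n^{-\Omega(1)}$, the value of $M$ exceeds $d^2p^\gamma$ by a power of $n$. Hence $L(\delta)$ exceeds $\Phi(\delta)$ by a power of $n$.

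Gunby evaluated $\Phi$ in two cases [Gu, Theorems 2.15 and 2.16].

- Suppose that $\gamma>0$ and no contributing subgraph has a bad edge, in his terminology. This includes every $K$ of average degree greater than $4$. Then $\Phi(\delta)\sim\rho(K,\delta)d^2p^\gamma\log(1/p)$, where $\rho$ is explicit and continuous in $\delta$.
- For the graph $K_0$ obtained by adding an edge inside the larger side of $K_{2,4}$,
$$\Phi(\delta)\sim\tfrac12(18\delta)^{1/3}n^2p^3\big(\log\tfrac1p\big)^{2/3}\big(\log\log\tfrac1p\big)^{1/3}.$$

**Corollary 2.6.** *These two formulas hold for $L(\delta)$ whenever $d_*\ell^{C_1}\le d\ll n$.*

For $K_0$, this lowers the required degree from about $n^{14/15}$ to about $n^{1/2}$. The next theorem follows one family of graphs through the transition.

**Theorem 2.7.** *Let $K=K_{2,t}$ with $t\ge3$, so that $d_0=n^{1/2-1/t}$ and $d_*=n^{1-2/t}$. Put*
$$Y(\delta)=\inf\Big\{\sum_{j\ge1}b_j:\ d\ge b_1\ge b_2\ge\dots\ge0,\ \sum_{j\ge1}2jb_j^t\ge\delta\mu\Big\}.$$
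*If $d_0\ell^{C_3}\le d\ll n$, then*
$$L(\delta)=(1+o(1))\,Y(\delta)\min\Big\{\log\frac1p,\ \frac2t\log n\Big\}.$$
*Here $Y(\delta)=(\delta\mu/2)^{1/t}$ for $d\ll d_*$, and $Y(\delta)\sim\sqrt\delta\,d^2p^{t/2-1}$ for $d\gg d_*$.*

Define $L^{\rm bin}$ in the same way as $L$, with $G(n,p)$ in place of $G_n^d$.

**Theorem 2.8.** *Let $\gamma>0$ and fix $0<\varepsilon<\delta$. There is $C_4=C_4(K)$ such that, for $d_0\ll d\le d_*\ell^{-C_4}$,*
$$L^{\rm bin}(\delta-\varepsilon)-O(1)\le L(\delta)\le L^{\rm bin}(\delta+\varepsilon)+O(1).$$

Section 3 collects preliminaries and proves Proposition 2.5. Section 4 contains the constructions, which bound $L$ from above. Sections 5 and 6 bound $L$ from below, and Section 7 deduces Theorem 2.4. Sections 8 and 9 prove Theorems 2.7 and 2.8.

## 3. Preliminaries

Throughout, $1\ll d\ll n$. Write $h_a(x)=x\log(x/a)-x+a$ and $h=h_p$. Uniformly on $[0,1]$,
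$$h\le I_p\le(1+o(1))h,\qquad h(x)\le(x-p)^2/p.$$
We also use the elementary bounds
$$h(x)\ge\theta^2x\quad\big(x\ge(1+2\theta)p\big),\qquad h(x)\ge\tfrac13x\log\tfrac1p\quad(x\ge\sqrt p),\tag{3.1}$$
$$h_a(x)\ge\log(1+\eta)\,\big(x-(1+\eta)a\big)_+.\tag{3.2}$$
For a matrix $Q$, put $I(Q)=\sum_eh(Q_e\vee p)$. For $V\subseteq[n]$, let $G_V$ be the set of edges of $G$ that meet $V$.

### 3.1. Edge probabilities

The first lemma is a standard switching estimate; compare [GO].

**Lemma 3.1.** *Let $F\subseteq R$ be sets of pairs with $\Pr[G\cap R=F]>0$. Suppose that $R$ contains all pairs meeting a set $S$, and that each vertex outside $S$ lies in at most $\Delta$ pairs of $R$. Put $D=nd-2|F|$ and $d'_x=d-\deg_F(x)$. If $\zeta=(\Delta+d)d/D$ is sufficiently small, then for $xy\notin R$,*
$$(1-O(\zeta))\frac{d'_x(d'_y-1)}D\le\Pr[xy\in G\mid G\cap R=F]\le(1+O(\zeta))\frac{d'_xd'_y}D.$$

*Proof.* Call the edges of $G$ outside $R$ *free*. There are $D$ oriented free edges, and none meets $S$.

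If $xy\in G$, choose an oriented free edge $zw$ and replace $xy,zw$ by $xz,yw$. All but $O(\zeta D)$ choices create no loop, no multiple edge and no pair of $R$. Each resulting graph arises in at most $d'_xd'_y$ ways.

If $xy\notin G$, choose free edges $xz,yw$ with $z\ne w$, and an oriented free edge $z'w'$. Replace these three edges by $xy,zz',ww'$. There are at least $d'_x(d'_y-1)(1-O(\zeta))D$ valid choices with six distinct vertices. Each resulting graph arises in at most $D^2$ ways.

Double counting gives both bounds for the odds of $xy\in G$. Since these odds are $O(\zeta)$, the same bounds hold for the probability. ∎

Put $p'=(1+\eta)p$.

**Lemma 3.2.** *Let $F$ be a set of pairs.*

1. *If $|F|\le\eta nd/10$, $|V|\le n/\ell^2$ and $F$ avoids $V$, then $\Pr[F\subseteq G\mid G_V]\le(p')^{|F|}$.*
2. *If $|F|>\eta nd/10$, then $\Pr[F\subseteq G]\le(p')^{|F|}e^{-\Omega(nd)}$.*

*Proof.* For (1), add the edges one at a time and apply Lemma 3.1. For (2), the asymptotic count of regular graphs [LW] shows that $G(n,p)$ is $d$-regular with probability $e^{-O(n\log d)}$. Hence $\Pr[F\subseteq G]\le p^{|F|}e^{o(nd)}$. ∎

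**Lemma 3.3.** *Suppose that $d\ge n^{\Omega(1)}$ and $s\le\ell^{O(1)}$. Every pattern $T$ on a set $S$ of $s$ hubs satisfies*
$$\Pr[G_S=T]=\binom nd^{-s}e^{O(s^2\ell)}.$$

*Proof.* We use the following case of the enumeration theorem of Liebenau and Wormald [LW]. Let $d_1,\dots,d_k$ have even sum and mean $\bar d$, where $k^{\Omega(1)}\le\bar d=o(k)$ and $|d_i-\bar d|\le\bar d^{1/2}$. Put $\alpha=\bar d/(k-1)$ and $\gamma_2=(k-1)^{-2}\sum(d_i-\bar d)^2$. The number of graphs with these degrees is asymptotic to
$$\sqrt2\exp\Big(\frac14-\frac{\gamma_2^2}{4\alpha^2(1-\alpha)^2}\Big)\big(\alpha^\alpha(1-\alpha)^{1-\alpha}\big)^{\binom k2}\prod_i\binom{k-1}{d_i}.$$

Apply this with $k=n-s$ and degrees $d-a_x$, where $a_x=\deg_T(x)\le s$. We have $\sum a_x=sd-O(s^2)$ and $\sum a_x^2\le s^2d$, so $\gamma_2/\alpha=o(1)$. Moreover,
$$\binom{k-1}{d-a_x}=\binom{k-1}d\Big(\frac d{k-1-d}\Big)^{a_x}e^{O(a_x^2/d)}.$$
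Up to a factor $e^{O(s^2)}$, the number of completions of $T$ therefore depends only on $\sum a_x$. It changes by a factor $n^{O(1)}$ per unit change in that sum. So any two patterns on $S$ have probabilities within a factor $e^{O(s^2\ell)}$ of each other. There are $\binom nd^se^{O(s^2\ell)}$ patterns. ∎

### 3.2. Counting in sparse graphs

Every $H$ has a spanning subgraph whose components, called *blocks*, are stars and odd cycles, and which satisfies
$$\#\{\text{stars}\}+\tfrac12\sum_{\text{cycles }C}|C|=c(H).$$
To see this, take a maximum fractional matching supported on disjoint edges and odd cycles [SU]. By maximality, every neighbor of an uncovered vertex lies on one of the matching edges, and no such edge has uncovered neighbors at both ends. Attach each uncovered vertex to one of its neighbors.

Let $U$ have entries in $[0,1]$, total sum at most $m$ and row sums at most $D$. A star with $j$ leaves has weighted homomorphism count at most $mD^{j-1}$. A $j$-cycle has count $\operatorname{tr}U^j\le m^{j/2}$. Multiplying over the blocks gives
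$$\hom(H,U)\le m^{c(H)}D^{v(H)-2c(H)}.\tag{3.3}$$
Versions of this bound appear in [Al, Gu]. By (2.1), a graph $F$ with at most $\kappa M$ edges and maximum degree at most $d$ satisfies
$$\hom(H,F)\le(2\kappa)^{c(H)}\max(1,\kappa)^{v(H)-2c(H)}\mu_H.\tag{3.4}$$

The next lemma is the moment argument of [JOR, HMS].

**Lemma 3.4.** *Let $f$ be a multilinear polynomial in the entries of $A$, of degree at most $r$ and with nonnegative coefficients. For $k\in\mathbb N$ and $x,y>0$,*
$$\Pr\big[f(A)\ge y,\text{ and }f(A_F+p')\le x\text{ for all }F\subseteq G\text{ with }|F|\le rk\big]\le(x/y)^k.$$

*Proof.* Expand $f(A)^k$ over sequences of monomials. On the stated event, a sequence contributes only if the union $F$ of each initial segment satisfies $f(A_F+p')\le x$. By Lemma 3.2, a sequence with union $F$ is present with probability at most $(p')^{|F|}$. Sum over the monomials of such sequences, starting with the last. Each step gives a factor at most $x$. Now apply Markov's inequality. ∎

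*Proof of Proposition 2.5.* We have
$$N(A_F+p')\le(1+\eta)^r\mu\Big(1+\sum_{H\ne\emptyset}\frac{\hom(H,F)}{\mu_H}\Big).\tag{3.5}$$
By (3.4), this is at most $(1+\delta/2)\mu$ when $F\subseteq G$ and $|F|$ is at most a small constant times $M$. Lemma 3.4 gives $L(\delta)\gtrsim M$.

For the other bound, take $H$ with equality in (2.1), and a half-integral minimum vertex cover $(x_a)$ of $H$. Put $D=\min(M,d)$, so that $D\ge\sqrt M$. Blow up each vertex $a$ to $\lceil M^{x_a}D^{1-2x_a}/(4v)\rceil$ vertices. The result has $O(M)$ edges, maximum degree at most $d/3$, and $\Omega(\mu_H)$ copies of $H$.

Let $F$ consist of sufficiently many, but $O(1)$, disjoint copies of this graph. Lemma 3.1 gives $\Pr[F\subseteq G]\ge(p/3)^{|F|}$ and $\mathbb E[X\mid F\subseteq G]\ge(2+\delta)\mu$. Since $X\le n^v$, the tail event has conditional probability at least $\mu/n^v=p^r$. ∎

### 3.3. Choice of scales

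Put $\Lambda_1=\ell^{3v}$ and $\Lambda_{i+1}=\Lambda_i^{C}$, where $C=C(K)$ is large. Define $C_1,C_2,C_3$ by
$$\ell^{C_1(1+\gamma)}=\Lambda_6,\qquad\ell^{C_2}=\Lambda_7^2,\qquad\ell^{C_3}=\Lambda_8.$$
In Sections 4–8 we assume the hypothesis of Theorem 2.4, so $\min(M,d)\ge\Lambda_8$. The two cases of the theorem become:

- **Case (a):** $M\ge\Lambda_6d$.
- **Case (b):** $M<\Lambda_6d$. Here $\gamma>0$, and both $d$ and $1/p$ are at least a fixed positive power of $n$.

We abbreviate $L=L(\delta)$. Proposition 2.5 shows that $M=O(L)$ and $L=o(nd)$.

## 4. Constructions and Upper Bounds

**Definition 4.1.** Let $T$ be a pattern on a possibly empty set $S$ of at most $\ell^{C_2}$ hubs. Take a set $R$ of pairs avoiding $S$, with weights $Q_e\in[(1+2\theta)p,1]$, and put $u_x=d^{-1}\sum_{xy\in R}Q_{xy}$. We call this a *plan* if:

1. $u_x\le1$ for all $x$;
2. $Q_{xy}\ge\sqrt p$ whenever $xy\in R$ and $u_x>\eta$;
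3. its cost $I=\sum_{e\in R}h(Q_e)$ is $O(M\log(1/p))$.

Its *completion* $Q^*$ equals $A_T$ on pairs meeting $S$, equals $Q$ on $R$, and equals $p(1-u_x)(1-u_y)$ on all other pairs $xy$.

In a plan, each vertex lies in at most $\eta n$ pairs of $R$. By (3.1), $\sum_RQ_e\le I/\theta^2=o(nd)$.

**Lemma 4.2.** *If a plan has $N(Q^*)\ge(1+\delta+\varepsilon)\mu$, then*
$$-\log\Pr[X\ge(1+\delta)\mu\mid G_S=T]\le(1+O(\theta))I+2\theta M.$$

*Proof.* Let $F\subseteq R$ contain each pair $e$ independently with probability $Q'_e=(1-\theta)Q_e\ge p$, and let $\pi$ be its law. With probability $1-n^{-\omega(1)}$,
$$\deg_F(x)\le((1-\theta)u_x+\eta)d\quad\text{for all }x.\tag{4.1}$$
Suppose that (4.1) holds. After $T$, $F$ and $r+1$ further edges are placed, a vertex $x\notin S$ retains at least a fraction $1-(1-\theta)u_x-2\eta$ of its degree. This fraction is at least $\max\{(1-\theta)(1-u_x),\theta/2\}$. It is at least $1-3\eta$ when $u_x\le\eta$.

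Expose the pairs of $R$ one at a time and apply Lemma 3.1. We obtain
$$\log\frac{\pi(F)}{\Pr[G\cap R=F\mid G_S=T]}\le\sum_{e\in F}\Big(\log\frac{Q'_e}p+Q'_e+\kappa_e\Big)+\sum_{e\in R}\big((1+O(\eta))p-Q'_e\big).$$
Here $\kappa_e=O(\eta)$ if both ends of $e$ have $u\le\eta$. Otherwise $\kappa_e=O(\log(1/\theta))$ and $Q_e\ge\sqrt p$. By (3.1), the right side has mean at most
$$\sum_{e\in R}\big(h(Q'_e)+Q_e^2+\kappa_eQ_e+O(\eta)p\big)\le(1+O(\theta))I.$$
Its independent summands are $O(\ell)$, and its variance is $O(M\ell^3)$. By Bernstein's inequality, it exceeds its mean by more than $\theta M$ with probability $n^{-\omega(1)}$. Call $F$ *good* if this does not happen and (4.1) holds.

Applying Lemma 3.1 to the remaining edges of each copy gives
$$\sum_{F\text{ good}}\pi(F)\,\mathbb E[X\mid G_S=T,\ G\cap R=F]\ge(1-O(\theta))N(Q^*)-o(1)\ge(1+\delta+\varepsilon/2)\mu.$$
Since $X\le n^v$, the corresponding sum of conditional tail probabilities is at least $\varepsilon p^r/2$. Replacing $\pi(F)$ by $\Pr[G\cap R=F\mid G_S=T]$ proves the lemma. ∎

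In case (a), a matrix may use up the degree of a vertex with many small entries. The next lemma shows that these entries can be spread out evenly.

**Lemma 4.3.** *In case (a), let $Q$ have entries in $[0,1]$, row sums at most $d$, and $I(Q)=O(M\log(1/p))$. There is a plan with $S=\emptyset$, cost at most $I(Q)$, and*
$$N(Q^*)\ge(1-O(\theta))N(Q)-o(\mu).$$

*Proof.* Let $E=\{e:Q_e\ge(1+2\theta)p\}$ and $B=\{x:\sum_{xy\in E}Q_{xy}>\eta d\}$. Obtain $R$ from $E$ by deleting the pairs that meet $B$ and have $Q_e<\sqrt p$. This is a plan.

Define four matrices, each zero where it is not specified:

- $P=p$ on pairs avoiding $B$;
- $U=Q-P$ on $R$;
- $Z=Q$ on pairs outside $R$ that meet $B$;
- $Z^*_{xy}=p(1-u_x)$ on pairs $xy\notin R$ with $x\in B$ and $y\notin B$.

Then $Q\le(1+2\theta)(P+U+Z)$ and $Q^*\ge(1-\theta)(P+U+Z^*)$. The entries of $Z$ are at most $\sqrt p$. The matrix $U+Z$ has row sums at most $d$. Its total sum and $|B|d$ are both bounded by some $m=O(M\log(1/p))$. In particular, $|B|=O(d\log(1/p))=o(n)$.

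Expand $N(P+U+Z)$ by labeling each edge of $K$ with $P$, $U$ or $Z$, and by specifying which vertices map into $B$. Let $H$ consist of the edges labeled $U$ or $Z$. Call a term *simple* if every $Z$-edge has an end that is a leaf of $H$ and maps outside $B$.

In a simple term, sum over the images of these leaves first. A leaf attached to $x\in B$ contributes at most $(1-u_x)d$, apart from constant factors from $P$. With $Z^*$ in place of $Z$, it contributes at least $(1-o(1))(1-u_x)d$. So the simple terms sum to at most $(1+o(1))N(P+U+Z^*)$.

A nonzero term that is not simple has a $Z$-edge $ab$ such that $a$ maps into $B$, and $b$ either maps into $B$ or has another edge in $H$. Bound the factor of $ab$ by $\sqrt p$. We claim that the remaining count for $H$ obeys (3.3) with $D=d$, up to a factor $\log^{O(1)}(1/p)$. This is clear if $ab$ lies in no block. There are three other cases.

- *The edge $ab$ lies in a $j$-cycle.* Choose the image of $a$ and match the other vertices along the cycle. This gives $|B|m^{(j-1)/2}$, and $|B|\le m/d=O(\sqrt{m\log(1/p)})$.
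- *It lies in a star with $j$ leaves and center $a$.* The star without $b$ gives $|B|d^{j-1}\le md^{j-2}$. The vertex $b$ gives at most $d$ through its other edge, or at most $|B|$.
- *It lies in a star with $j\ge2$ leaves and center $b$.* The star without $a$ gives $md^{j-2}$, and $a$ gives $|B|$.

This proves the claim. By (2.1), the term is at most $\sqrt p\,\log^{O(1)}(1/p)\,\mu=o(\mu)$. ∎

**Lemma 4.4.** *In case (a), the following hold.*

1. *For each plan with $S=\emptyset$, there is a $p$-regular graphon $W$ with*
$$\tfrac{n^2}2\iint I_p(W)\le(1+O(\theta))I,\qquad n^v\operatorname{Hom}(K,W)\ge(1-O(\theta))N(Q^*).$$
2. *For each $p$-regular graphon $W$ with $\operatorname{Hom}(K,W)\ge p^r$, there is a matrix $Q$ with entries in $[0,1]$, row sums at most $d$, and*
$$I(Q)\le(1+\theta)\Big(\tfrac{n^2}2\iint I_p(W)+\theta M\Big),\qquad N(Q)\ge(1-O(\theta))n^v\operatorname{Hom}(K,W).$$

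*Proof.* (1) Put $U=(1-\theta)(Q-p)$ on $R$ and $U=0$ elsewhere. Let $\sigma_x=d^{-1}\sum_yU_{xy}\le u_x$. The mean $\bar\sigma$ of these numbers is $o(1)$. On an $n\times n$ grid of equal squares, including the diagonal squares, set
$$W_{xy}=U_{xy}+\frac{p(1-\sigma_x)(1-\sigma_y)}{1-\bar\sigma}.$$
This graphon is $p$-regular. On $R$ we have $\max\{p,(1-2\theta)Q\}\le W\le Q$, and off $R$ we have $W\ge Q^*$. Off $R$ we also have $h(W_{xy})=O(p(\sigma_x^2+\sigma_y^2+\bar\sigma^2))$. The sum of these last terms is
$$O\Big(d\sum_x\sigma_x^2\Big)=O\Big(\eta\sum_RQ_e+\sum_{e\in R:\,Q_e\ge\sqrt p}Q_e\Big)=O(\theta)I.$$

(2) Take independent uniform $\xi_x\in[0,1]$ and put $Q_{xy}=W(\xi_x,\xi_y)$. Then $\mathbb EN(Q)=(1-o(1))n^v\operatorname{Hom}(K,W)$. With probability $1-n^{-\omega(1)}$, all row sums are at most $(1+\theta)d$.

Note that $h(W\vee p)\le\ell W$. Expand $I(Q)^k$, and at each step distinguish whether the last pair has two, one or no new vertices. This gives
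$$\mathbb EI(Q)^k\le\Big(\tfrac{n^2}2\iint I_p(W)+2kd\ell+2k^2\ell\Big)^k.$$
For $k=\lceil\ell^2\rceil$, the last two summands are $o(M)$. So the required bound on $I(Q)$ fails with probability $n^{-\omega(1)}$. Since $N(Q)\le n^v$, some outcome satisfies both bounds and has $N(Q)\ge(1-o(1))n^v\operatorname{Hom}(K,W)$. Divide it by $1+\theta$. ∎

## 5. Hubs and Heavy Triples

Give each injection $\varphi:V(K)\to[n]$ the weight
$$w(\varphi)=\mu^{-1}\prod_{ab\in E(K)}(A_{\varphi(a)\varphi(b)}+p).$$
For a vertex set $Z$, let $w(Z)$ be the total weight of the injections whose image contains $Z$. At most $\mu w(Z)$ copies of $K$ in $G$ contain $Z$.

Put $\Lambda_*=\Lambda_5$ in case (a) and $\Lambda_*=\Lambda_7$ in case (b). Define
$$S=\{x:w(x)\ge1/\Lambda_*\},\qquad B=\Big\{x:w(x)\ge\frac d{M\Lambda_2}\Big\},\qquad E_0=\{xy\in G:w(xy)\ge\Lambda_2/M\}.$$
In case (b), $B\subseteq S$.

An ordered triple $(x,y,z)$ of distinct vertices outside $S$ is *heavy* if $xy\in G\setminus E_0$ and $w(xyz)\ge1/(M\Lambda_4)$. A copy $\varphi$ is *bad* if $(\varphi(a_1),\varphi(a_2),\varphi(a_3))$ is heavy for some $a_1a_2\in E(K)$ and $a_3\in V(K)$.

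**Lemma 5.1.** *With probability at least $1-e^{-M\ell^2/2}$, we have $w(\emptyset)\le\Lambda_1$, and there are $O(\mu/\ell)$ bad copies.*

*Proof.* Apply Lemma 3.4 to $f(A)=N(A+p)$ with $k=\lceil M\ell^2\rceil$. By (3.4), $f(A_F+p')=O(\ell^{2v}\mu)$ for all relevant $F$. Hence $w(\emptyset)\le\Lambda_1$ with probability at least $1-e^{-k}$. In that event there are at most $m_1=v^3\Lambda_1\Lambda_4M$ heavy triples.

**Step 1: reduction to a sparse graph.** Fix $a_1,a_2,a_3$. For a set $\mathcal T$ of at most $m_1$ triples, let $f_{\mathcal T}$ be the part of $N$ in which $(a_1,a_2,a_3)$ maps into $\mathcal T$. Put $k=\lceil M\Lambda_4^2\rceil$. There are $e^{o(k)}$ choices of $\mathcal T$. By Lemma 3.4, the following holds for all of them with probability at least $1-e^{-k/2}$: if $f_{\mathcal T}(A)\ge e\mu/\ell$, then some $F\subseteq G$ with $|F|\le rk$ has $f_{\mathcal T}(A_F+p')>\mu/\ell$.

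Let $\mathcal T$ be the set of heavy triples. It suffices to show that no such $F$ exists. Suppose that one does. Expanding $f_{\mathcal T}(A_F+p')$ gives a possibly empty $H\subseteq K$ with the following property. The set $\mathcal C$ of injections that map $H$ into $F$ and $(a_1,a_2,a_3)$ into $\mathcal T$ satisfies
$$|\mathcal C|\,p^{r-e(H)}=\Omega(\mu/\ell).\tag{5.1}$$

Choose $\varphi$ uniformly from $\mathcal C$. For $Z\subseteq V(K)$, let $\mathsf H(Z)$ be the Shannon entropy of $\varphi|_Z$. Put
$$\lambda=\log M,\qquad\xi=\log\min(M,d)\ge\lambda/2,\qquad\tau=\log\Lambda_4.$$
We write $\lessapprox$ for an inequality that holds up to an additive $O(\tau)$, with implied constant depending on $K$ but not on $C$.

Since $F\subseteq G$, (5.1) shows that every member of $\mathcal C$ has weight $\Omega(1/(\ell|\mathcal C|))$. So each value of $\varphi|_Z$ has probability at most $O(\ell)$ times the weight of its image. The definition of a heavy triple and the bound $|\mathcal T|\le m_1$ now give
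$$\mathsf H(a_i)\gtrapprox\log\Lambda_*,\qquad\mathsf H(a_1a_2)\gtrapprox\lambda,\qquad\mathsf H(a_1a_2a_3)\lessapprox\lambda.\tag{5.2}$$

**Step 2: the blocks are nearly independent.** For every edge $ab$ of $H$, we have $\mathsf H(ab)\lessapprox\lambda$ and $\mathsf H(b\mid a)\lessapprox\xi$.

Partition $V(K)$ into the blocks of $H$ and singleton blocks. Assign *capacity* $\lambda+(j-1)\xi$ to a star with $j$ leaves, $j\lambda/2$ to a $j$-cycle, and $\ell$ to a singleton. Each block has entropy $\lessapprox$ its capacity; for cycles this is Shearer's inequality. On the other hand, (5.1) and (2.1) give
$$\mathsf H(V(K))\gtrapprox\log\mu_H+(v-v(H))\ell\ge\text{the sum of the capacities}.$$
So each block has entropy within $O(\tau)$ of its capacity. Also, the sum of the block entropies exceeds their joint entropy by $O(\tau)$. This excess cannot increase when we pass to subsets of the blocks. Therefore
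$$\mathsf H(Z)\gtrapprox\sum_{\text{blocks }\mathcal B}\mathsf H(Z\cap\mathcal B)\qquad\text{for every }Z\subseteq V(K).\tag{5.3}$$

**Step 3: entropy within a block.** We claim that
$$\mathsf H(Z)\gtrapprox|Z|\lambda/2\quad\text{if }|Z|\ge2\text{ and }Z\text{ lies in one block}.\tag{5.4}$$

Consider a vertex $a$ of a $j$-cycle, with neighbors $b,b'$ on the cycle. Matching the other $j-3$ vertices gives
$$j\lambda/2\lessapprox\mathsf H(ab)+\mathsf H(ab')-\mathsf H(a)+(j-3)\lambda/2.$$
Thus $\mathsf H(a)\lessapprox\lambda/2$ for every vertex of the cycle. Subtracting the entropies of the vertices outside $Z$ from that of the block proves (5.4).

For a single edge, (5.4) follows from Step 2. For a star with center $o$ and $j\ge2$ leaves,
$$\lambda+(j-1)\xi\lessapprox j\lambda-(j-1)\mathsf H(o),$$
so $\mathsf H(o)\lessapprox\lambda-\xi$. Each leaf has entropy $\lessapprox\xi$ given $o$. Hence $\mathsf H(Z)\gtrapprox\lambda+(|Z|-2)\xi$ if $o\in Z$, and $\mathsf H(Z)\gtrapprox|Z|\xi$ otherwise. Both bounds imply (5.4).

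**Step 4: the contradiction.** If $a_1,a_2,a_3$ lie in one block, then (5.4) gives $\mathsf H(a_1a_2a_3)\gtrapprox3\lambda/2$. If exactly two of them share a block, then (5.2)–(5.4) give
$$\mathsf H(a_1a_2a_3)\gtrapprox\lambda+\log\Lambda_*.$$
If they lie in three different blocks, the same bound follows from (5.2), (5.3) and $\mathsf H(a_1)+\mathsf H(a_2)\ge\mathsf H(a_1a_2)$.

Both $\lambda$ and $\log\Lambda_*$ are at least $C\tau$. For large $C$, each case contradicts the last inequality of (5.2). ∎

## 6. Bounding the Upper Tail

**Proposition 6.1.** *In case (a), there is a matrix $Q$ with entries in $[0,1]$, row sums at most $d$, $I(Q)\le(1+\varepsilon)L$ and $N(Q)\ge(1+\delta-\varepsilon)\mu$.*

*In case (b), there is a template with at most $\ell^{C_2}$ hubs, cost at most $(1+\varepsilon)L$ and $N(Q)\ge(1+\delta-\varepsilon)\mu$.*

The proof occupies the rest of this section.

### 6.1. Fixing the hubs

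Let $\mathcal A$ be the event that $X\ge(1+\delta)\mu$ and the conclusions of Lemma 5.1 hold. Since $L=O(M\ell)$, we have $\Pr[\mathcal A]\ge e^{-L}/2$. On $\mathcal A$,
$$s=|S|\le\Lambda_*^2,\qquad|E_0|\le v^2\Lambda_1M/\Lambda_2,\qquad|B|\le v\Lambda_1\Lambda_2M/d.$$
So these three sets take only $e^{o(M)}$ values.

**Lemma 6.2.** *There is an event $\mathcal A'\subseteq\mathcal A$ on which $S$, $B$, $E_0$ and $T=G_S$ are constant, and for which $L'=-\log\Pr[\mathcal A'\mid G_S=T]$ satisfies*
$$L'\le L+o(L)\ \text{ in case (a)},\qquad L'\le L-J(T)+o(L)\ \text{ in case (b)}.$$
*Moreover, $\Pr[G_S=T]=e^{-o(nd)}$ and $L'=O(L)$.*

*Proof.* In case (a) there are at most $n^{sd}=e^{o(M)}$ patterns on each $S$. Fix the most likely value of all four objects. Then $\Pr[G_S=T]\ge\Pr[\mathcal A']\ge e^{-L-o(L)}$, and the claims follow.

In case (b), first fix the most likely $S$. Call two patterns equivalent if they differ by a permutation of $[n]\setminus S$. By Lemma 3.3, the class of $T$ has probability $e^{-J(T)+o(M)}$. In particular, $J(T)\ge-o(M)$.

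We show that only $e^{o(L)}$ classes matter. Choose $a=a(K)$ with $p^{a/2}\le1/n$. Call a vertex outside $S$ *rich* if it has more than $a$ neighbors in $S$. There are at most $(2s)^j$ lists of neighborhoods of rich vertices with total size $j$. By Lemma 3.2, each list occurs with probability at most $(2\sqrt p)^j$. Since $1/p\ge n^{\Omega(1)}$, we may therefore assume that $j=O(L/\ell)$, at the price of an event of probability $e^{-3L}$. The number of remaining classes is at most
$$2^{s^2}(n+1)^{(s+1)^a}(2s)^{O(L/\ell)}=e^{o(L)}.$$

Fix the most likely class. The event obtained so far is invariant under permutations of $[n]\setminus S$. So its conditional probability given any one pattern $T$ in the class is at least $e^{-L+J(T)-o(L)}$. Finally, fix $B$ and $E_0$. The bound on $\Pr[G_S=T]$ follows from Lemma 3.3. ∎

For the rest of the section, $\mathbb E$ refers to $G$ conditioned on $\mathcal A'$, together with any auxiliary randomness.

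### 6.2. The entropy of the conditional edge probabilities

For $V\supseteq S$ and $e\cap V=\emptyset$, put $q^V_e=\mathbb E[A_e\mid G_V]$. Let $\psi(q)=h_{p'}(q\vee p')$.

**Lemma 6.3.** *If $|V|\le n/\ell^2$, then $\mathbb E\sum_{e\cap V=\emptyset}\psi(q^V_e)\le L'+1$.*

*Proof.* Put $z_e=(q^V_e/p'-1)_+$. This is a function of $G_V$, which we set to zero on values incompatible with $\mathcal A'$. Let
$$\Gamma=\prod_e(1+z_eA_e)e^{-p'z_e}=e^{-p'\sum z_e}\sum_{F\subseteq G}\prod_{e\in F}z_e,$$
where only pairs avoiding $V$ are used. Then $\mathbb E\log\Gamma=\mathbb E\sum\psi(q^V_e)$. By Jensen's inequality, it suffices to show that $\Gamma$ has mean at most $2$ when $G$ is conditioned only on $G_S=T$.

By Lemma 3.2(1), the terms with $|F|\le\eta nd/10$ contribute at most $1$. For the other terms, sum over the at most $n^{d|V|}=e^{o(nd)}$ values of $G_V$ and apply Lemma 3.2(2). They contribute at most
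$$e^{o(nd)}e^{-\Omega(nd)}/\Pr[G_S=T]=o(1).\qquad∎$$

The function $\psi$ does not detect probabilities below $p'$. We need to track these at vertices whose degree may be used up. Define
$$\pi_e=\begin{cases}\eta p&e\cap B\ne\emptyset,\\ p'&\text{otherwise},\end{cases}\qquad g_e(q)=h_{\pi_e}(q\vee\pi_e).$$
Each $g_e$ is convex and continuously differentiable. The rows of $q^V$ sum to at most $d$. So, for $|V|\le n/\ell^2$, Lemma 6.3 gives
$$\mathbb E\sum_{e\cap V=\emptyset}g_e(q^V_e)\le L'+1+2|B|d\ell\le\tfrac12M\Lambda_2^2.\tag{6.1}$$

### 6.3. A nearly independent batch

Put $k=\lceil\Lambda_3\rceil$ and $\beta=k^{-2}$. Let $V_0=S$. Obtain $V_{j+1}$ from $V_j$ by adding each remaining vertex with probability $\beta$, independently of everything else. The event $|V_k|>n/\ell^2$ has probability $n^{-\omega(1)}$. Hence, by (6.1), the potentials
$$\Pi_j=\mathbb E\sum_{e\cap V_j=\emptyset}g_e(q^{V_j}_e)$$
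satisfy $0\le\Pi_j\le M\Lambda_2^2$ for $j\le k$. Summing over $j$ shows that some $j<k$ has
$$\Pi_{j+1}-(1-\beta)^2\Pi_j\le3M\Lambda_2^2/k.$$
Fix this $j$. Write $V=V_j$ and $q=q^V$, and call $\Omega=V_{j+1}\setminus V$ the *batch*. The last inequality says that
$$\mathbb E\sum_{e\cap(V\cup\Omega)=\emptyset}\big(g_e(q_e^{V\cup\Omega})-g_e(q_e)\big)\le3M\Lambda_2^2/k.$$
The law of $\Omega\setminus e$ given $e\subseteq\Omega$ is the same as the law of $\Omega$ given $e\cap\Omega=\emptyset$. Therefore
$$\mathbb E\sum_{e\subseteq\Omega}\big(g_e(q_e^{V\cup(\Omega\setminus e)})-g_e(q_e)\big)=O(\beta^2M\Lambda_2^2/k).\tag{6.2}$$

Order the pairs inside $\Omega$. Let $\hat q_e$ be the conditional probability of $e\in G$, given $G_V$ and the status of the earlier pairs. Every other pair inside $\Omega$ meets $\Omega\setminus e$. So, by Jensen's inequality, (6.2) remains true with $\hat q_e$ in place of $q_e^{V\cup(\Omega\setminus e)}$.

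Put $\tilde Q_e=\min\{1,(1+\eta)(q_e\vee\pi_e)\}$. By convexity and (3.2),
$$g_e(\hat q_e)-g_e(q_e)-g_e'(q_e)(\hat q_e-q_e)\ge\log(1+\eta)\,(\hat q_e-\tilde Q_e)_+.$$
Indeed, when $\hat q_e\ge q_e\vee\pi_e$, the left side equals $h_{q_e\vee\pi_e}(\hat q_e)$. The linear term has mean zero.

Now *mark* each edge $e$ of $G$ inside $\Omega$ independently with probability $(1-\tilde Q_e/\hat q_e)_+$. The preceding estimates give
$$\mathbb E\,\#\{\text{marked edges}\}=O(\beta^2M\Lambda_2^2/k).\tag{6.3}$$
Given the earlier edges and marks, the pair $e$ is present and unmarked with probability at most $\tilde Q_e$. Hence every set $F$ of pairs inside $\Omega$ satisfies
$$\Pr[F\text{ is present and unmarked}\mid V,G_V,\Omega]\le\prod_{e\in F}\tilde Q_e.\tag{6.4}$$
Edges of $E_0$ have $q_e=1$, so they are never marked.

### 6.4. Counting copies through the batch

Let
$$B'=\Big\{x\notin V\cup B:\ \sum_{y\notin V}\big(q_{xy}-(1+\eta)p'\big)_+>d/\ell^2\Big\}.$$
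Lemma 6.3 and (3.2) give $\mathbb E|B'|=O(L\ell^2/d)$. Each vertex outside $B$ lies in at most $\mu d/(M\Lambda_2)$ copies. So the expected number of copies meeting $B'$ is $o(\mu)$. The expected number meeting $V\setminus S$ is at most $vk\beta\Lambda_1\mu=o(\mu)$.

Let $\mathcal C$ be the set of copies that are not bad and that avoid $B'\cup(V\setminus S)$. Then
$$\mathbb E(X-|\mathcal C|)=o(\mu).\tag{6.5}$$
Extend $\tilde Q$ by $A_T$ on pairs meeting $S$, and then set it to zero on all pairs meeting $B'\cup(V\setminus S)$. The resulting matrix is determined by $(V,G_V)$.

Define
$$\hat X=\sum_{\varphi\in\mathcal C}\beta^{-|\operatorname{im}\varphi\setminus S|}\,\mathbf 1[\operatorname{im}\varphi\subseteq S\cup\Omega].$$
Its mean over $\Omega$ is $|\mathcal C|$. Let $\hat X_e$ be the part of this sum coming from copies that use the edge $e$. By (6.4), the copies with no marked edge contribute at most $N(\tilde Q)$ in expectation given $(V,G_V)$. Thus
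$$(1+\delta)\mu\le N(\tilde Q)+\mathbb E\Big[X-|\mathcal C|+\sum_{e\text{ marked}}\hat X_e\ \Big|\ V,G_V\Big].\tag{6.6}$$

It remains to bound the contribution of the marked edges. This is where we use the absence of heavy triples. Let $e\in G\setminus E_0$ avoid $S$, and let $X_e$ count the members of $\mathcal C$ that use $e$. Then $X_e\le\mu\Lambda_2/M$. Averaging over $\Omega$, and summing over members $\varphi,\varphi'$ of $\mathcal C$ that use $e$, we get
$$\mathbb E_\Omega\hat X_e^2=\sum_{\varphi,\varphi'}\beta^{-|(\operatorname{im}\varphi\cap\operatorname{im}\varphi')\setminus S|}\le\beta^{-2}X_e^2+\beta^{-v}X_e\frac{v\mu}{M\Lambda_4}.$$
The last term accounts for pairs of copies that share a third vertex outside $S$. It has this form because no member of $\mathcal C$ is bad.

Since $\Lambda_4\ge v\beta^{-v}$ and $\sum_eX_e\le r\Lambda_1\mu$, the sum of these second moments is $O(\beta^{-2}\Lambda_1\Lambda_2\mu^2/M)$. Cauchy–Schwarz and (6.3) give
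$$\mathbb E\sum_{e\text{ marked}}\hat X_e=O\Big(\mu\sqrt{\Lambda_1\Lambda_2^3/k}\Big)=o(\mu).\tag{6.7}$$

### 6.5. Proof of Proposition 6.1

By (6.5)–(6.7), $N(\tilde Q)\ge(1+\delta-\eta)\mu$ with probability $1-o(1)$. By Lemma 6.3 and Markov's inequality, $\sum_e\psi(q_e)\le(1+\eta)(L'+2)$ with probability at least $\eta/2$. Fix an outcome for which both statements hold.

Every row of $\tilde Q$ sums to at most $(1+4\eta)d$. This is clear for rows in $S$. For rows in $B$, it follows from $\pi_e=\eta p$ and the fact that $G$ is $d$-regular. For the other rows, it follows from the definition of $B'$.

Put $Q=\tilde Q/(1+4\eta)$. Then $N(Q)\ge(1+\delta-O(\eta))\mu$. On pairs avoiding $V$, we have $Q_e\le(1+\eta)^{-2}(q_e\vee p')$, and hence
$$h(Q_e\vee p)\le\psi(q_e),\qquad(Q_e-p)_+\le\big(q_e-(1+\eta)p'\big)_+.$$

In case (a), the pairs meeting $S$ contribute at most $sd\ell=o(M)$ to $I(Q)$. So $Q$ is the required matrix.

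In case (b), replace $Q$ by $A_T$ on pairs meeting $S$, and by $Q\vee p$ elsewhere. This does not decrease $N(Q)$. Since $B\subseteq S$, the definition of $B'$ shows that we obtain a template. Its cost is at most
$$J(T)+(1+2\eta)(L'+2)\le(1+\varepsilon)L,$$
by Lemma 6.2 and $J(T)\ge-o(M)$. ∎

## 7. Proof of the Main Theorem

*Lower bounds on $L$ in Theorem 2.4.* In case (b), the bound follows directly from Proposition 6.1. In case (a), apply Proposition 6.1 with $\varepsilon/2$, then Lemma 4.3, and then Lemma 4.4(1). This produces a $p$-regular graphon showing that $\Phi(\delta-\varepsilon)\le(1+\varepsilon)L$.

*Upper bounds on $L$ in Theorem 2.4.* By Proposition 2.5, we may assume that the relevant variational value is $O(M\log(1/p))$. The same proposition lets us absorb errors $O(\theta M)$ into $\varepsilon L$.

In case (a), take a nearly optimal graphon for $\Phi(\delta+\varepsilon)$. Apply Lemma 4.4(2), then Lemma 4.3, and then Lemma 4.2 with $\varepsilon/2$. This gives
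$$L\le(1+O(\theta))\Phi(\delta+\varepsilon)+O(\theta M).$$

In case (b), take a nearly optimal template $(T,Q)$ for $\Psi(\delta+\varepsilon)$. Let $R$ consist of the pairs avoiding $S$ with $Q_e\ge(1+2\theta)p$. The row condition on templates gives $u_x\le\eta$ for all $x$. So we have a plan, and $Q^*\ge(1-O(\theta))Q$. Lemma 4.2 bounds the conditional tail probability given $G_S=T$.

By symmetry, the same bound holds for every pattern equivalent to $T$. These patterns define disjoint events, whose total probability is $e^{-J(T)+o(M)}$ by Lemma 3.3. Hence
$$L\le(1+O(\theta))\Psi(\delta+\varepsilon)+O(\theta M).$$
Taking $\theta$ small completes the proof. ∎

Corollary 2.6 follows by letting $\varepsilon\to0$ in case (a).

## 8. The Graph $K_{2,t}$

*Proof of Theorem 2.7.* Here $\mu=n^2(np^2)^t$ and $\gamma=t/2-1$. The subgraphs of $K$ are forests and copies of $K_{2,j}$ with pendant edges. Checking these in (2.1) gives $\mu=M^2\min(M,d)^{t-2}$.

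If $(b_j)$ is nonincreasing with sum $y$, then $y^2\ge\sum(2j-1)b_j^2$, and so
$$\sum2jb_j^t\le b_1^{t-2}(y^2+b_1y).$$
Comparison with sequences whose nonzero terms are equal gives $Y(\delta)=\Theta(M)$ and the two special cases in the theorem. It also gives $Y(\varepsilon)=O(\varepsilon^{1/t}M)$ for $\varepsilon\le1$. Merging two sequences shows that $Y$ is subadditive. So changing $\delta$ by a small amount changes $Y$ by a small multiple of $M$.

In case (a), the theorem follows from Corollary 2.6. Indeed, the only nonempty contributing subgraph is $K$ itself, it has no bad edge, and $\rho(K,\delta)=\sqrt\delta$.

Assume case (b). Then $M=n^{2/t+o(1)}np^2$, and the minimum in the theorem is $(2/t+o(1))\ell$.

**Lower bound on $L$.** Apply Lemma 3.4 with $k=\lceil M\ell^2\rceil$. Apart from probability $o(e^{-L})$, the tail event implies that some $F\subseteq G$ with $|F|\le rk$ has $N(A_F+p')\ge(1+\delta-\varepsilon)\mu$.

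Proper subgraphs contribute $o(\mu)$ to (3.5). For a nonempty forest, $\hom(H,F)/\mu_H\le2|F|/(nd)$. For $K_{2,j}$ with pendant edges and $2\le j<t$, this ratio is at most $n^{2j/t-2+o(1)}$. Consequently,
$$\sum_{x\ne x'}\operatorname{codeg}_F(x,x')^t\ge(\delta-2\varepsilon)\mu.$$
Pairs of codegree below $M/\Lambda_7$ contribute at most $(M/\Lambda_7)^{t-2}\hom(C_4,F)=o(\mu)$. All other pairs lie in a set $S$ of at most $\Lambda_7^2$ vertices.

Weight the pairs of $S$ by their codegrees in $G$, and keep those of weight at least $M/\Lambda_7$. Take a maximum-weight spanning forest, with weights $b_1\ge b_2\ge\cdots$. If exactly $j$ forest edges have weight at least $b$, then at most $j(j+1)$ ordered kept pairs have weight at least $b$. Hence $\sum2jb_j^t\ge(\delta-3\varepsilon)\mu$, and so $\sum b_j\ge Y(\delta-3\varepsilon)$.

By Lemma 3.3, we may treat the neighborhoods of $S$ as independent uniform $d$-sets, losing a factor $e^{o(M)}$. Their intersection sizes along a forest are independent. The specified weights therefore occur with probability at most
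$$e^{o(M)}\prod_j\big(e\,np^2/b_j\big)^{b_j}\le\exp\big(-(2/t-o(1))\,\ell\,Y(\delta-3\varepsilon)\big).$$
There are $e^{o(M)}$ choices of the set, the forest and the weights.

**Upper bound on $L$.** Take a nearly optimal sequence for $Y(\delta+\varepsilon)$. If $d\le d_*/\ell$, we may take it to have a single nonzero term. Otherwise $\log(1/p)=(2/t+o(1))\ell$. Discard the terms below $M/\Lambda_7$ and round the others down. This changes $\sum2jb_j^t$ by $o(\mu)$ and leaves $s=O(\Lambda_7)$ terms.

Require the hubs $x_0,\dots,x_s$ to be pairwise nonadjacent, and require $x_0,x_1$ to have exactly $b_1$ common neighbors. For $j\ge2$, require $x_j$ to be adjacent to the first $b_j$ of those neighbors. By Lemma 3.3, this event has probability at least
$$e^{-O(M)}(np^2/b_1)^{b_1}\prod_{j\ge2}p^{b_j}\ge\exp\big(-(2/t+o(1))\,\ell\,Y(\delta+\varepsilon)\big).$$
It forces at least $(\delta+\varepsilon-o(1))\mu$ copies through the hubs. By Lemma 3.1, the copies avoiding the hubs have conditional mean $(1-o(1))\mu$. The tail event therefore has conditional probability $\Omega(p^r)$. Letting $\varepsilon\to0$ completes the proof. ∎

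## 9. Comparison with $G(n,p)$

*Proof of Theorem 2.8.* We use the coupling method of [KV, DFRS], keeping track of its failure probability. Give the edges of $G$ independent uniform times in $[0,1]$. Let $G(z)$ consist of the edges with time at most $z$. Given the history up to time $z$, the graph $G$ is uniform among the $d$-regular supergraphs of $G(z)$. So a missing pair $e$ arrives at rate
$$\Pr[e\in G\mid G(z)]/(1-z).$$

With probability $1-ne^{-\Omega(d)}$, every degree in $G(z)$ is within $\eta d$ of $zd$ at all times. While this holds and $z\le1-\theta$, Lemma 3.1 shows that all arrival rates lie between $(1-\theta)p$ and $(1+\theta)p$. Comparing with independent Poisson clocks gives a coupling in which
$$G(n,(1-3\theta)p)\subseteq G(1-\theta)\subseteq G(n,p),$$
except with probability $ne^{-\Omega(d)}$.

Delete each edge of a fixed graph independently with probability at most $3\theta$. By Markov's inequality, with probability at least $1/2$ at most a fraction $6r\theta$ of its copies of $K$ is destroyed. Apply this once to $G$ and once to $G(n,p)$. We obtain
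$$e^{-L(\delta)}\le2e^{-L^{\rm bin}(\delta-\varepsilon)}+ne^{-\Omega(d)},\qquad e^{-L^{\rm bin}(\delta+\varepsilon)}\le2e^{-L(\delta)}+ne^{-\Omega(d)}.$$

For a subgraph attaining $\gamma$, (2.1) gives $M\le d\,(d/d_*)^{\Omega(1)}$. Thus $M\le d/\ell^2$ if $C_4$ is large. By Proposition 2.5, $L(\delta)=o(d)$. Since $d$ is at least a positive power of $n$, both error terms are $o(e^{-L(\delta)})$, and the theorem follows. ∎
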